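# Non-minimal couplings in two-dimensional gravity: the exact solution on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thirring fermions with the non-minimal couplings of Cangemi and Jackiw induce a non-local gravitational action, found by Griguolo and Seminara, whose quantum dynamics was left open. We carry out the corresponding path integral over metrics on the sphere, for every value $c<1$ of the improved central charge. The action is the Liouville action plus a definite negative multiple of the Mabuchi functional. With this coefficient, the non-local term is generated by infinitely many vertex operators of infinitesimal charge, and their effect can be resummed. The partition function reduces to a single integral, and the string susceptibility vanishes. The gravitationally dressed chiral condensates are also obtained in closed form, in a range of flux sectors. An independent one-loop computation reproduces the partition function, including its normalization.

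## 1 Introduction

Two-dimensional gravity is solvable when the matter induces the local Liouville action [3]. Much less is known when the induced action is non-local.

An early example comes from the couplings of Cangemi and Jackiw [2], which attach a fermion to the curvature with strength $A$ and to the volume form with strength $B$. Griguolo and Seminara [1] studied them in the Thirring model with coupling $g$. They derived a quantization rule for $A$ and $B$, the central charge
$$c=1-\frac{12A^2}{\rho},\qquad \rho=1+\frac{g^2}{2\pi},$$
and a new non-local functional of the conformal factor. Their correlators are computed at fixed metric, and they left the integration over metrics as an open problem.

Non-local actions were later studied by Ferrari, Klevtsov and Zelditch [4], who showed that massive matter induces the Mabuchi functional. Bilal, Ferrari and Klevtsov computed the one-loop string susceptibility of Liouville–Mabuchi gravity [5], and a minisuperspace spectrum was found in [6]. Lacoin, Rhodes and Vargas [7] constructed the path integral for genus at least two and $c<-25/2$, and obtained the exact area exponent. To our knowledge, no partition function or correlator of such a theory has been computed in closed form.

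Here we compute them for the action of [1]. Take $A>0$ and $\rho>0$, and define $0<b<1$ and $\nu>0$ by
$$q=A\sqrt{2/\rho}=\frac1b-b,\qquad \nu=\frac qb=\frac1{b^2}-1 ,$$
so that $c=1-6q^2$. We also set
$$\gamma(x)=\frac{\Gamma(x)}{\Gamma(1-x)},\qquad \gamma_0=\gamma(b^2),\qquad \eta=b^2\frac{\gamma'(b^2)}{\gamma(b^2)} .$$
We shall find that the partition function of the sphere of area $V$ is
$$Z_0(V)=\frac{4\gamma_0^2\,e^{2\nu\eta}}{\pi^2b^3\,V^3}\int_0^{\pi/2}d\theta\,\sin^2\theta\;e^{2\nu\,\theta\cot\theta}.\tag{1}$$
The general result is eqs. (22) and (23), which hold for any number of insertions.

In Sect. 2 we review the couplings and identify the induced action. In Sect. 3 we express the path integral as a limit of tachyon amplitudes of the $c<1$ string, and evaluate these amplitudes. The limit is taken in Sect. 4. Sect. 5 treats the partition function and its one-loop check, and Sect. 6 the chiral condensates.

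We work at the usual standard of continuum non-critical string theory, and do not claim a probabilistic construction. Our inputs are the David–Distler–Kawai (DDK) prescription [3], the reflection and factorization properties of Liouville theory [10, 11], and one amplitude of Di Francesco and Kutasov [8], stated in eq. (10).

## 2 Non-minimal couplings and the induced action

With an auxiliary field $H_\mu$ for the current–current interaction, the model is
$${\cal L}=\bar\psi\gamma^\mu(i\nabla_\mu+A\omega_\mu+a_\mu-gH_\mu)\psi+H_\mu H^\mu ,\qquad da=B\,dv .$$
The non-minimal terms act as a magnetic field $F=AR/2+B$. On the sphere its flux is quantized [1]:
$$N=\frac1{2\pi}\int dv\,F=2A+\frac{BV}{2\pi}\in\mathbb Z .\tag{2}$$
Since this rule ties $B$ to $V$, we work at fixed area.

For $N\ge0$ there are $N$ zero modes of one chirality. The lowest non-vanishing correlator therefore contains $N$ copies of the corresponding chiral bilinear ${\cal O}$. Let $G$ be the inverse of $-\triangle$ on functions of zero mean, and put $F'=F-2\pi\sum_j\delta_{x_j}$. With self-energies subtracted,
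$$\Big\langle\prod_{j=1}^N{\cal O}(x_j)\Big\rangle=Z_D\,\exp\Big[-\frac1{2\pi\rho}\int dv\,F'GF'\Big],\tag{3}$$
where $Z_D$ is the free Dirac partition function. For $g=0$ this is the standard bosonization formula [12]. The field $H_\mu$ shifts $F'$ by $-g\,{\rm curl}\,H$, and the Gaussian integral over it divides the exponent by $\rho$.

Now let $N=0$, and write the metric as $e^{2\sigma}$ times that of the unit sphere, whose quantities carry a hat. As in [1], define $\lambda$ by $\hat\triangle\lambda=e^{2\sigma}/V-1/4\pi$. Then[^1]
$$F\,dv=-A\,\hat\triangle(\sigma+4\pi\lambda)\,d\hat v ,$$
and the exponent in (3) is $-\frac{q^2}{4\pi}\int d\hat v\,|\nabla(\sigma+4\pi\lambda)|^2$. We expand the square, integrate the cross term by parts and add the anomaly of $Z_D$. The induced action is
$$S_{\rm eff}=-\frac{c}{24\pi}\int d\hat v\,\big(|\nabla\sigma|^2+2\sigma\big)-\frac{q^2}{2}S_M,\qquad S_M=\int d\hat v\,\Big(\frac4V\,\sigma e^{2\sigma}-8\pi|\nabla\lambda|^2\Big).\tag{4}$$
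Here $S_M$ is the Mabuchi functional in the normalization of [7]. The theory of [1] is thus Liouville–Mabuchi gravity at Mabuchi coupling $-q^2/2$.

[^1]: The relative coefficient of $\sigma$ and $\lambda$ is fixed by the covariant field $F$. It differs from the one printed in [1].

## 3 The path integral over metrics

### 3.1 The volume coupling as a gas of vertex operators

The sphere has no moduli, so $Z_D$ is proportional to the partition function of a free boson $\varphi$. Using (2), we can rewrite (3), up to a constant, as
$$\int D\varphi\;e^{-\frac1{4\pi}\int dv\,(|\nabla\varphi|^2+iqR\varphi)}\;\exp\Big(\frac{ib\kappa}{V}\int dv\,\varphi\Big)\prod_{j=1}^N e^{ibk\varphi(x_j)},\tag{5}$$
where
$$k=\nu/A,\qquad \kappa=2\nu-Nk .$$
The term linear in $\varphi$ is $-\frac{ibk}{2\pi}\int dv\,F'\varphi$, and its Gaussian average gives back (3).

Only the middle factor of (5) breaks conformal invariance. We regularize it covariantly, by dividing the flux of $B$ into $m$ equal parts and placing them at random:
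$$\exp\Big(\frac{ib\kappa}{V}\int dv\,\varphi\Big)=\lim_{m\to\infty}\Big(\frac1V\int dv\,e^{ib\kappa\varphi/m}\Big)^m .\tag{6}$$
At finite $m$ we have a conformal field theory with primary insertions, to which the DDK prescription applies.

The conformal factor becomes a Liouville field $X$, with background charge $Q=b+1/b$ and interaction $\mu e^{2bX}$. The operator $\int dv\,e^{ibk\varphi}$ becomes
$$T_k=\int d\hat v\;e^{2bX+bk(X+i\varphi)} .\tag{7}$$
This is the admissible dressing for $k<\nu$. The area is $T_0=V$, and charge conservation reads $\sum_ik_i=2\nu$.

We normalize the Liouville correlators as in [10] and the matter correlators to $\prod_{i<j}|z_{ij}|^{b^2k_ik_j}$. The Möbius group is removed by fixing three points. Fixed-area amplitudes are defined by $\langle\cdots\rangle_\mu=\int dV\,e^{-\mu V}\langle\cdots\rangle_V$. The correlators of the quantum theory are then
$$Z(k_1,\dots,k_p;V)=\lim_{m\to\infty}V^{-m}\big\langle T_{k_1}\cdots T_{k_p}\,(T_{\kappa/m})^m\big\rangle_V,\qquad \kappa=2\nu-\sum_{j=1}^pk_j .\tag{8}$$
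We shall compute them for $0<k_j<\nu$ and $\kappa\ge0$.

This definition agrees with the known quantization of the Mabuchi term. Indeed,
$$\lim_{m\to\infty}\big(T_{\kappa/m}/V\big)^m=\exp\Big[\frac{b\kappa}{V}\int d\hat v\,(X+i\varphi)\,e^{2bX}\Big].\tag{9}$$
For $p=0$ we have $b\kappa=2q$. Integrating out $\varphi$ and setting $\sigma=bX$ gives $\exp(q^2S_M/2)$, with the first term of $S_M$ multiplied by $1/(1-b^2)$. This is the quantum correction found in [7].

### 3.2 Amplitudes with one dominant charge

Introduce
$$\hat T_k=\frac{T_k}{\pi\gamma(b^2(k+1))},\qquad \hat\mu=\pi\gamma_0\mu .$$
For $k=\nu+y$ with $y>0$, the admissible dressing is the other one, $U_k=\int d\hat v\,e^{(2Q-2b-bk)X+ibk\varphi}$. In our normalization, the result of Di Francesco and Kutasov [8] states that, for $k_i\ge0$ with $\sum_{i<n}k_i=\nu-y$,
$$\big\langle\hat T_{k_1}\cdots\hat T_{k_{n-1}}U_{\nu+y}\big\rangle_\mu=\frac{\gamma(1-y)}{\pi^2b}\Big(-\frac{\partial}{\partial\hat\mu}\Big)^{n-3}\hat\mu^{\,y-1}.\tag{10}$$
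They obtained it by continuation from Coulomb gas integrals. The Appendix recalls a second derivation.

Liouville correlators continue analytically through $k=\nu$ by the reflection relation [10]
$$T_{\nu+y}=-\hat\mu^{-y}\,\frac{\Gamma(1+b^2y)\,\Gamma(1+y)}{\Gamma(1-b^2y)\,\Gamma(1-y)}\,U_{\nu+y},\qquad\text{that is,}\qquad \hat T_{\nu+y}=\frac{\hat\mu^{-y}\,U_{\nu+y}}{\pi b^2\gamma(1-y)} .$$
Define the reduced amplitude $D_n$ by
$$\big\langle\hat T_{k_1}\cdots\hat T_{k_n}\big\rangle_\mu=\frac{(n-3)!}{\pi^3b^3}\,\hat\mu^{\,2-n}D_n(k_1,\dots,k_n).\tag{11}$$
The power of $\hat\mu$ follows from the zero mode of $X$. For positive charges with $k_n$ close to $\nu$, eq. (10) gives
$$D_n=\frac1{(n-3)!}\prod_{j=1}^{n-3}(j+\nu-k_n).\tag{12}$$

### 3.3 The general amplitude

In (8) almost all the charges are small, so we need $D_n$ on the whole polytope $0<k_i<\nu$, $\sum_ik_i=2\nu$. The amplitude is only piecewise analytic there. We locate its singularities by the factorization argument of [8].

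For a subset $I$ of the insertions, let
$$k_I=\sum_{i\in I}k_i,\qquad x_I=\nu-k_I=-x_{I^c}.$$
Suppose that $2\le|I|\le n-2$, and that a neck with plumbing parameter $u$ separates $I$ from $I^c$. The Liouville correlator factorizes on the fields $e^{(Q+2iP)X}$, with measure $dP/4\pi$ on the real line [10, 11]. Including the matter, the exchanged primary has weight $1+P^2+b^2x_I^2/4$. Its contribution is
$$\int\frac{dP}{4\pi}\,W(P)\int_{|u|<1}d^2u\,|u|^{2P^2+b^2x_I^2/2-2}=\frac14\int\frac{dP\;W(P)}{P^2+b^2x_I^2/4}=\frac{\pi\,W(ibx_I/2)}{2b\,|x_I|}+\text{analytic},\tag{13}$$
where $W$, the product of the two components, is even in $P$.

The other contributions have a strictly positive exponent, so they converge and are analytic. This is clear for the descendants. It also holds for the discrete terms at $P=\pm ib(x_I/2-r)$, with integer $|I|-1\le r<x_I/2$, which arise when poles of the structure constants cross the contour. Hence $D_n$ is analytic away from the walls $x_I=0$.

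At $P=ibx_I/2$ both components are on shell:
$$W=\Big\langle\prod_{i\in I}\hat T_{k_i}\;T_{\nu+x_I}\Big\rangle_\mu\Big\langle T_{\nu-x_I}\prod_{i\in I^c}\hat T_{k_i}\Big\rangle_\mu .$$
Near a generic point of the wall, each factor has one charge close to $\nu$ and is given by (12). Using $\gamma(1+b^2x)\gamma(1-b^2x)=-b^4x^2$, we find that the non-analytic part of $D_n$ is
$$-\frac{|x_I|}{2\,(n-3)!}\prod_{j=1}^{|I|-2}(j-x_I)\prod_{j=1}^{|I^c|-2}(j+x_I)=-\frac12\,{\rm sgn}(x_I)\,\tau_I ,\tag{14}$$
where we define, for every subset $I$,
$$\tau_I=(-1)^{|I|}\binom{x_I+|I^c|-2}{n-3}=-\tau_{I^c}.\tag{15}$$
The binomial coefficient is understood as a polynomial in its upper entry.

Eqs. (12) and (14) determine the amplitude:
$$D_n=-\frac12\sum_{I:\;x_I>0}\tau_I .\tag{16}$$
To verify this, note first that each pair $\{I,I^c\}$ contributes $-\frac12{\rm sgn}(x_I)\tau_I$ to the right side. The two sides therefore have the same jump across every wall.

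Next take $k_n$ close to $\nu$. The subsets with $x_I>0$ are $\{n\}$ and the proper subsets of $S=\{1,\dots,n-1\}$. The sum of $\tau_I$ over all $I\subseteq S$ vanishes, because it is an $(n-1)$-fold finite difference of a polynomial of degree $n-3$. The right side of (16) thus equals $-\frac12(\tau_{\{n\}}-\tau_S)=-\tau_{\{n\}}$, which is (12).

Any other chamber of the convex polytope is reached by crossing walls one at a time, which establishes (16). Both sides are continuous, so (16) also holds on the walls.

Eq. (16) resums the Feynman rules of [8], and we use it only as an intermediate step. Related formulae are known for the $c=1$ string [13] and, in the classical limit, for the volumes of moduli spaces of flat cone spheres [14].

## 4 Removing the regulator

The alternating sum (16) is not suited to the limit $n\to\infty$, so we first turn it into an integral. Define
$$\chi_k(\theta)=\frac{\sin((k+1)\theta)}{\sin\theta},\qquad f_w(x)=\begin{cases}\big(\frac{1-w}{w}\big)^x\sin\pi x,&x>0,\\[2pt] 0,&x\le0.\end{cases}\tag{17}$$

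For $x_I>0$ write
$$\tau_I=\frac{(-1)^{|I|}}{2\pi i}\oint_{\zeta=1}\frac{\zeta^{\,x_I+|I^c|-2}}{(\zeta-1)^{n-2}}\,d\zeta ,$$
with the cut on the negative axis. There is no divergence at $\zeta=0$, since $x_I>0$ implies $|I^c|\ge2$.

Enlarge the contour to the unit circle together with the two sides of $[-1,0]$. Let $C_I^+$ and $C_I^-$ be the integrals over the circle, indented so as to enclose or to exclude $\zeta=1$. With $\zeta=-(1-w)/w$, the cut contributes
$$E_I=\frac1\pi\int_{1/2}^1dw\;w^{|I|-2}(1-w)^{|I^c|-2}f_w(x_I).$$
Cauchy's theorem gives $\tau_I=C_I^++E_I$ and $0=C_I^-+E_I$. The substitution $\zeta\to1/\zeta$ gives $C_I^-=C_{I^c}^+$. Therefore
$$\tau_I=C_I^++C_{I^c}^++2E_I ,$$
and, away from the walls,
$$D_n=-\frac12\sum_{{\rm all}\ I}C_I^+-\sum_{x_I>0}E_I .$$

The first sum factorizes, because
$$\sum_I(-1)^{|I|}\zeta^{\,x_I+|I^c|-2}=\zeta^{\nu+n-2}\prod_i\big(1-\zeta^{-k_i-1}\big).$$
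Setting $\zeta=e^{2i\theta}$, we arrive at
$$D_n=\frac4\pi\int_0^{\pi/2}d\theta\,\sin^2\theta\prod_{i=1}^n\chi_{k_i}(\theta)-\frac1\pi\int_{1/2}^1\frac{dw}{w^2(1-w)^2}\,\mathbb E_w\big[f_w(x_I)\big].\tag{18}$$
Here $\mathbb E_w$ is the average over a random subset $I$ that contains each insertion independently with probability $w$. By continuity (18) holds on the walls too. For integer charges, its first term counts the invariants in a tensor product of $SU(2)$ representations.

Now let $n=p+m$, with $m$ charges equal to $\kappa/m$. Uniformly on $[0,\pi/2]$,
$$\chi_{\kappa/m}(\theta)=1+\frac\kappa m\,\theta\cot\theta+O(m^{-2}),\qquad\text{so}\qquad \chi_{\kappa/m}(\theta)^m\to e^{\kappa\theta\cot\theta}.\tag{19}$$

In the second term of (18), let $J=I\cap\{1,\dots,p\}$. By the law of large numbers, $x_I\to\nu-k_J-\kappa w$ in probability. Since $f_w$ is continuous and $|f_w|\le1$, the averages converge at each $w$.

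To pass to the limit under the integral we need a bound near $w=1$. Choose $k_*<\nu$ that bounds all the charges for large $m$. If $x_I>0$, then $k_{I^c}>\nu$, and so
$$\sum_{i\ne j\in I^c}k_ik_j\;\ge\;k_{I^c}(k_{I^c}-k_*)\;>\;\nu(\nu-k_*).$$
The mean of the left side is at most $4\nu^2(1-w)^2$. Markov's inequality then gives
$$\big|\mathbb E_w[f_w(x_I)]\big|\le\frac{4\nu\,(1-w)^2}{\nu-k_*}\tag{20}$$
uniformly in $m$, and dominated convergence applies.

It remains to restore the prefactors. Since $(n-3)!\,\mu^{2-n}$ is the Laplace transform of $V^{n-3}$, eq. (11) becomes
$$\big\langle T_{k_1}\cdots T_{k_n}\big\rangle_V=\frac{\gamma_0^2}{\pi b^3}\,V^{n-3}\prod_{i=1}^n\frac{\gamma(b^2(k_i+1))}{\gamma_0}\;D_n .\tag{21}$$
The $m$ soft factors in the product tend to $e^{\kappa\eta}$. The limit (8) therefore exists, and equals
$$\boxed{\,Z(k_1,\dots,k_p;V)=\frac{\gamma_0^2\,e^{\kappa\eta}}{\pi b^3}\,V^{p-3}\prod_{j=1}^p\frac{\gamma(b^2(k_j+1))}{\gamma_0}\;{\cal D}(k_1,\dots,k_p)\,}\tag{22}$$
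with
$$\begin{aligned}{\cal D}={}&\frac4\pi\int_0^{\pi/2}d\theta\,\sin^2\theta\;e^{\kappa\theta\cot\theta}\prod_{j=1}^p\chi_{k_j}(\theta)\\&-\frac1\pi\sum_{J\subseteq\{1,\dots,p\}}\int_{1/2}^1dw\;w^{|J|-2}(1-w)^{p-|J|-2}\,f_w(\nu-k_J-\kappa w).\end{aligned}\tag{23}$$

The same steps apply to any division of $\kappa$ into positive parts whose maximum tends to zero. The result is thus independent of the equal division chosen in (6).

## 5 The $N=0$ theory

### 5.1 The partition function

For $p=0$ we have $\kappa=2\nu$. The argument of $f_w$ in (23) is $\nu(1-2w)\le0$, so the second line vanishes and we obtain eq. (1).

The partition function is finite and positive for all $A>0$ and $\rho>0$, although the Mabuchi coupling is negative. Writing $Z_0\propto V^{\gamma_{\rm str}-3}$, we find
$$\gamma_{\rm str}=0$$
for all couplings. Conformal matter of the same central charge would give $\gamma_{\rm str}=-\nu$ [3]. The volume coupling cancels this dependence exactly.

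The exponent follows from scaling alone, whereas the coefficient requires the full computation. Its loop expansion is generated by Laplace's method at $\theta=0$:
$$\frac4\pi\int_0^{\pi/2}d\theta\,\sin^2\theta\,e^{2\nu\theta\cot\theta}=\frac{e^{2\nu}}{\sqrt\pi}\Big(\frac3{2\nu}\Big)^{3/2}\Big(1-\frac9{8\nu}+O(\nu^{-2})\Big).$$
As $b\to0$ we have $\gamma_0\simeq b^{-2}$ and $2\nu\eta=-2\nu-4\gamma_E+O(b^2)$, where $\gamma_E$ is Euler's constant. Eq. (1) therefore predicts
$$V^3Z_0\simeq\Big(\frac3{2\pi}\Big)^{3/2}\frac{e^{-4\gamma_E}}{b^4}.\tag{24}$$

### 5.2 A one-loop check

We now compute (24) directly from the weight (9). Neither the regulator (6) nor the amplitude (10) is used.

Take $X$ and $\varphi$ with zero mean on the unit sphere. Their propagator is $-\ln|x-x'|+\ln2-\frac12$, in terms of the chordal distance. Put
$$M=\int d\hat v:\!e^{2bX}\!:\,,\qquad M'=\int d\hat v:\!(X+i\varphi)e^{2bX}\!:\,.$$
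Integrating the zero mode of $X$ at fixed area gives
$$V^3Z_0=\frac{e^2}{16\,b}\,\frac{\big\langle M^2\exp(2qM'/M)\big\rangle}{{\rm Vol}\,PSL(2,\mathbb C)} .\tag{25}$$

The factor $e^2/16$ converts Wick ordering to the planar normalization of Sect. 3. To see this, note that two operators (7) interact as $|x_{ij}|^{-2(a_i+a_j)}$, with $a_i=b^2(k_i+1)$. Counting powers of $M$ as operators with $k=0$, the total number of operators is $2$ and $\sum_i a_i=2$. The constant in the propagator then multiplies the correlator by $e^{4(\ln2-1/2)}=16/e^2$.

*– The non-zero modes.* As $b\to0$,
$$M\to4\pi,\qquad \frac{2qM'}{M}\to\frac1\pi\int d\hat v:\!(X+i\varphi)X\!:\,.$$
Expand in spherical harmonics, with $\Lambda_l=l(l+1)$ and unit Gaussian coefficients $\xi$ for $X$ and $\xi'$ for $\varphi$. Each harmonic adds $2(\xi^2-1+i\xi\xi')/\Lambda_l$ to the exponent. After averaging over $\xi'$ it contributes
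$$e^{-2/\Lambda_l}\int\frac{d\xi}{\sqrt{2\pi}}\,e^{-\frac12(1-2/\Lambda_l)^2\xi^2}.$$
For $l\ge2$ the integral is $(1-2/\Lambda_l)^{-1}$. For $l=1$ it is a zero-mode integral. We have
$$\prod_{l=2}^L\Big(1-\frac2{\Lambda_l}\Big)^{2l+1}=\frac4{27}\frac{(L+2)^{2L+1}}{L^{2L+3}(L+1)^2},\qquad \sum_{l=1}^L\frac{2l+1}{\Lambda_l}=2\ln L+2\gamma_E-1+o(1).$$
The product of all factors other than the three zero-mode integrals thus tends to $\frac{27}4e^{-4\gamma_E-2}$.

*– The zero modes.* A Möbius boost of rapidity $\epsilon$ shifts $X$ by $(\epsilon/b)\cos\vartheta$, and hence shifts $\xi$ by $2\epsilon/(\sqrt3\,b)$. For $\delta z=c_0+c_1z+c_2z^2$, the Haar measure implied by fixing three points is
$$d^2c_0\,d^2c_1\,d^2c_2=\tfrac14\,d^3\epsilon\,d^3\omega ,$$
where $\omega$ parametrizes the rotations. Since $SO(3)$ has volume $8\pi^2$, the group volume is $2\pi^2\int d^3\epsilon$.

Collecting the factors in (25),
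$$V^3Z_0\simeq\frac{e^2}{16b}\cdot(4\pi)^2\cdot\frac{27}{4}e^{-4\gamma_E-2}\cdot\frac{\big(2/(\sqrt3\,b)\big)^3}{(2\pi)^{3/2}\,2\pi^2}=\Big(\frac3{2\pi}\Big)^{3/2}\frac{e^{-4\gamma_E}}{b^4},$$
in exact agreement with (24).

## 6 The $N\neq0$ theory: chiral condensates

Let $Z_N(V)$ be the correlator of $N$ integrated, gravitationally dressed bilinears in the sector of flux $N$. We consider $1\le N\le2A$, where $\kappa=\nu(2-N/A)$ is non-negative.

For $A>1$ the charge $k=\nu/A$ lies below $\nu$, and (22) gives
$$Z_N(V)=\frac{\gamma_0^2\,e^{\kappa\eta}}{\pi b^3}\Big(\frac{\gamma(b^2(k+1))}{\gamma_0}\Big)^NV^{N-3}\,{\cal D}_N ,\tag{26}$$
where ${\cal D}_N$ is (23) with $N$ charges equal to $k$. For $N=1$ only $J=\emptyset$ contributes to the second line of (23), and
$${\cal D}_1=\frac4\pi\int_0^{\pi/2}d\theta\,\sin\theta\,\sin((k+1)\theta)\,e^{\kappa\theta\cot\theta}-\frac1\pi\int_{1/2}^{A/(2A-1)}\frac{dw\;f_w(\nu-\kappa w)}{w^2(1-w)} .\tag{27}$$
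This is the chiral condensate of the model, with the metric fully quantized.

For $\frac12\le A<1$ the only sector in our range is $N=1$. The bilinear is now dressed as $U_{\nu+y}$, with $y=\nu(1/A-1)$, and (10) applies directly. At fixed area it reads
$$\big\langle(T_{\kappa/m})^mU_{\nu+y}\big\rangle_V=\frac{(\pi\gamma_0)^{y+1}}{\pi^2b\,\Gamma(y)}\Big(\frac{\gamma(b^2(1+\kappa/m))}{\gamma_0}\Big)^mV^{m-2-y}.$$
Dividing by $V^m$ and letting $m\to\infty$, we get
$$Z_1(V)=\frac{(\pi\gamma_0)^{y+1}\,e^{\kappa\eta}}{\pi^2b\,\Gamma(y)}\,V^{-2-y}.\tag{28}$$
The area exponent of the condensate therefore depends on the couplings for $A<1$ and is fixed at $-2$ for $A>1$. At $A=1$ the dressed bilinear sits at the Seiberg bound and vanishes in our normalization.

A change of scheme multiplies $Z_N$ by a constant and rescales $T_k$ by a smooth factor $h(k)$, with $h(0)=1$. This rescaling multiplies $Z_N$ by $h(k)^Ne^{\kappa h'(0)}$, which is geometric in $N$. For $A>1$ and $1\le N\le2A-1$, the ratios at equal area
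$$\frac{Z_{N+1}Z_{N-1}}{Z_N^2}=\frac{{\cal D}_{N+1}{\cal D}_{N-1}}{{\cal D}_N^2}\tag{29}$$
are thus scheme-independent functions of $A$ and $g$.

## 7 Conclusions

We have integrated over the metrics of the sphere in the theory of Griguolo and Seminara. The partition function is given by eq. (1), the correlators of vertex operators by eqs. (22) and (23), and the chiral condensates by eqs. (26)–(28). Through (4), these formulae also give an exact solution of Liouville–Mabuchi gravity on the sphere, along the line where the Mabuchi coupling equals $(c-1)/12$.

The method works because the coefficient of the non-local term is fixed by flux quantization, which is the same condition as charge conservation for the vertex operators in (6). It does not cover other values of the Mabuchi coupling. The sectors $N<0$ and $N>2A$ involve negative charges, for which the walls of Sect. 3.3 become nested and (16) must be modified. These sectors, higher genus, and a probabilistic proof of (1) remain open.

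## A Appendix

We recall how (10) follows from the ground ring [15], in the form given by Kostov and Petkova [9]. Inside amplitudes, the two generators $a_\pm$ are independent of their position. In the absence of matter screening charges, they act on an unintegrated operator by
$$a_+\hat T_k=-\hat T_{k-1/b^2},\qquad a_-\hat T_k=-\hat\mu\,\hat T_{k+1}.$$
For generic charges, each integrated $\hat T_{k'}$ adds a contact term $\hat T_{k+k'+1}$ to the second relation, and none to the first.

Let $G_n(k_1,\dots,k_{n-1})$ be the left side of (10), continued meromorphically, with $y=\nu-\sum_ik_i$. The three-point function of [10] gives
$$G_3=\frac{\gamma(1-y)}{\pi^2b}\,\hat\mu^{\,y-1}.$$
Assume that $G_{n-1}$ depends on the charges only through their sum. Fix the positions of $\hat T_{k_1}$, $\hat T_{k_2}$ and $U$, and move $a_\pm$ from the first operator to the second. The contact terms cancel by the assumption, leaving
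$$G_n(k_1+s,k_2,\dots)=G_n(k_1,k_2+s,\dots),\qquad s=1,\ -1/b^2 .$$
For irrational $b^2$ the two periods are incommensurate, so $G_n$ depends on $k_1$ and $k_2$ only through $k_1+k_2$. By symmetry it depends only on the total charge.

We may then set $k_{n-1}=0$. Since $\hat T_0$ acts as $-\partial/\partial\hat\mu$, we have $G_n=-\partial G_{n-1}/\partial\hat\mu$, and (10) follows by induction. Rational $b^2$ is reached by continuity.
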